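# Anomaly-free factorization homology of stratified surfaces: a proof by transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai, Kong and Zheng proved that the factorization homology of a closed stratified surface with anomaly-free coefficients is the category of finite-dimensional Hilbert spaces. Without walls, its distinguished object is the Reshetikhin–Turaev state space. We give a short proof. We attach the vertices, edges and faces of a triangulation in three steps, and observe that after each step the boundary acts transitively on simple objects. At the end there is no boundary, so there is only one simple object.

## 1. The theorem

Categories and functors are $\mathbb C$-linear. We write $\operatorname{End}(\mathcal P)$ for the category of endofunctors of $\mathcal P$, and $x\le y$ when $x$ is a direct summand of $y$. The Drinfeld center $Z(\mathcal M)$ is regarded as the category of $\mathcal M$-bimodule endofunctors of $\mathcal M$.

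Stratified surfaces and coefficient systems are as in [AKZ, §3.2]. Thus an oriented surface is divided into points (0-cells), oriented arcs and circles (1-cells, or *walls*), and connected regions (2-cells, not necessarily disks). A coefficient system $A$ labels each cell by a category, its value on a small disk around a point of that cell. Put

$$F(U)=\int_U A .$$

The inclusion $\emptyset\subset U$ gives a distinguished object $u_U\in F(U)$. We compute $F$ in finitely cocomplete linear categories, as in [BBJ, §3]. After Ind-completion this is the convention of [AKZ, §3.1].

Consider a band running along a wall with label $\mathcal M$, between 2-cells with labels $\mathcal C$ and $\mathcal D$. The two ends of the band act on $\mathcal M$ by left and right multiplication. Now dent one long side of the band, away from the ends, and place in the dent a disk carrying an object of $\mathcal C$ or $\mathcal D$. This *side insertion* commutes with the actions of the ends, so it is a bimodule endofunctor of $\mathcal M$. The two sides together give the structure functor of the wall,

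$$\phi:\overline{\mathcal C}\boxtimes\mathcal D\longrightarrow Z(\mathcal M).$$

The system $A$ is **anomaly-free** if the following hold.

- **(A2)** Each 2-cell is labelled by a modular fusion category.
- **(A1)** Each wall is labelled by a multi-fusion category, and $\phi$ is an equivalence.
- **(A0)** If $D$ is a small disk around a 0-cell $v$, then $\mathcal P=F(D)$ is finite semisimple and the action $F(D\setminus v)\to\operatorname{End}(\mathcal P)$ is an equivalence.

This is [AKZ, Definition 4.1] without the unitarity requirement, which we do not need.

**Theorem.** *Let $\Sigma$ be a closed stratified surface with an anomaly-free coefficient system.*

1. *$F(\Sigma)\simeq\mathrm{Vec}$, the category of finite-dimensional vector spaces.*
2. *Suppose $\Sigma$ is connected of genus $g$ and has no walls. Let its 2-cell be labelled by $\mathcal C$ and its 0-cells by $(\mathcal C,x_1),\dots,(\mathcal C,x_n)$, where $n\ge0$. Then*
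$$u_\Sigma\cong\operatorname{Hom}_{\mathcal C}(\mathbf 1,\;x_1\otimes\cdots\otimes x_n\otimes L^{\otimes g}),\qquad L=\bigoplus_{i\in\operatorname{Irr}\mathcal C}i\otimes i^* .$$

The space in (2) is the Reshetikhin–Turaev state space [Tu, Chapter IV]. The category $\mathbf H$ of finite-dimensional Hilbert spaces is linearly equivalent to $\mathrm{Vec}$. So for unitary labels this is the main theorem of [AKZ] in full, including its version with marked points.

### Earlier proofs

The proof in [AKZ] simplifies the defect graph by local moves, shows that the moves preserve anomaly-freeness, and inducts on the genus. It relies on two theorems of Kong and Zheng [KZ, §3.3]: anomaly-free walls compose to anomaly-free walls, and the Drinfeld center is a fully faithful functor. The second theorem contains the result that fusion categories with equivalent centers are Morita equivalent. Wei [W] extends the computation to coefficients over a symmetric fusion category by the same scheme. These are the only proofs with walls that I know.

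Without walls, statement (1) has other proofs. Kirillov and Tham [KT] use skein categories and reduce the genus through the punctured torus. As Ben-Zvi remarks in [AKZ, §4.3], it also follows from the invertibility of the Crane–Yetter theory. That invertibility is due to Freed–Teleman and Walker; see [BJSS] for a proof and [BV] for a general criterion.

### What is new

The new contribution is the proof of (1). Instead of preserving anomaly-freeness, we track only the indecomposability of one module category. This passes through a gluing by a short adjunction argument. The proof needs no graph moves, no induction, no composition of walls, and no reconstruction of a Morita equivalence from an equivalence of centers. It treats all genera and all stratifications at once.

We quote only the three background facts in §2, all of which [AKZ] also uses. Lemmas 1 and 3 are known statements, and we prove them here. Lemma 1 belongs to the Morita theory of Müger and Ostrik (compare [EGNO, §7.12]). Lemma 3 appears in [AKZ] and, as "cofactorizability", in [BJSS]. Computing $F$ by attaching bands to disks follows [BBJ], and the final surgery step for (2) is that of [AKZ].

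## 2. Background

All module categories below are finite semisimple.

**(E) Excision** [AFT, Corollary 2.40]. The functor $F$ takes disjoint unions to $\boxtimes$, embeddings to functors, and isotopies to natural isomorphisms. If $U=U_1\cup U_2$ is glued along a collar $U_1\cap U_2=J\times\mathbb R$, the inclusions induce an equivalence
$$F(U_1)\boxtimes_{F(J\times\mathbb R)}F(U_2)\simeq F(U).$$
It is natural for embeddings that respect the decomposition.

**(T) Relative tensor products** ([ENO2, Proposition 3.5]; [KZ, §2.2] for the multi-fusion case). Let $\mathcal B$ be multi-fusion, $\mathcal X$ a right module and $\mathcal Y$ a left module. Define $[z,x]\in\mathcal B$ by $\operatorname{Hom}(b,[z,x])=\operatorname{Hom}(zb,x)$. Make $\mathcal X^{\rm op}$ a left module by $b\cdot z=zb^*$. Then
$$\mathcal X\boxtimes_{\mathcal B}\mathcal Y\simeq\operatorname{Fun}_{\mathcal B}(\mathcal X^{\rm op},\mathcal Y),\qquad x\boxtimes y\mapsto[-,x]\,y .$$
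Under this equivalence $\operatorname{End}_{\mathcal B}(\mathcal Y)$ acts by composition. Categories of $\mathcal B$-module functors are finite semisimple [ENO1, Theorem 2.18].

**(M) Modularity** ([M]; [EGNO, §8.20]). For modular $\mathcal C$, the braiding and its inverse give an equivalence $\overline{\mathcal C}\boxtimes\mathcal C\simeq Z(\mathcal C)$. In other words, a band inside a 2-cell also satisfies (A1).

We also need two elementary observations.

**Transitivity.** Call a module *transitive* if it is nonzero and, for all simple objects $x,y$, some $b$ satisfies $y\le xb$. Deligne products of transitive modules are transitive.

Over a multi-fusion category $\mathcal B$, rigidity makes "$y\le xb$ for some $b$" an equivalence relation on simple objects. The module endomorphisms of the identity functor are the scalar functions constant on its classes. So $\mathcal X$ is transitive exactly when the identity is simple in $\operatorname{End}_{\mathcal B}(\mathcal X)$.

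Call a finite semisimple monoidal category *indecomposable* if it is transitive as a bimodule over itself. By the previous paragraph, a multi-fusion category is indecomposable when its center has a simple unit. By (A1), this applies to every wall label.

In an indecomposable $\mathcal B$, no nonzero object $b$ acts by zero on a nonzero module. Otherwise every summand of every $b'bb''$ would act by zero, and hence so would $\mathbf 1$.

**Matrix units.** Let $\mathcal P\neq0$ be finite semisimple, and put $\mathcal P^\vee=\operatorname{Fun}(\mathcal P,\mathrm{Vec})$. The simple objects of $\operatorname{End}(\mathcal P)$ are the matrix units $E_{ij}$, which send the simple object $j$ to $i$ and kill the other simple objects. For every right $\operatorname{End}(\mathcal P)$-module $\mathcal X$ there is an $m\geq 0$ with

$$\mathcal X\simeq(\mathcal P^\vee)^{\oplus m},\qquad \mathcal X\boxtimes_{\operatorname{End}(\mathcal P)}\mathcal P\simeq\mathrm{Vec}^{\oplus m},\tag{$*$}$$

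where the second equivalence is given by evaluation.

To see this, fix a simple object $o$ of $\mathcal P$. We have $\mathcal X=\bigoplus_j\mathcal XE_{jj}$, and $E_{oj}:\mathcal XE_{oo}\to\mathcal XE_{jj}$ has inverse $E_{jo}$. So the action gives a module equivalence $\mathcal XE_{oo}\boxtimes E_{oo}\operatorname{End}(\mathcal P)\simeq\mathcal X$. Since $E_{oo}\operatorname{End}(\mathcal P)=\mathcal P^\vee$ and $\operatorname{End}(\mathcal P)E_{oo}=\mathcal P$, both claims follow, with $m$ the number of simple objects of $\mathcal XE_{oo}$.

## 3. Gluing preserves transitivity

**Lemma 1.** *Let $\mathcal B$ be an indecomposable multi-fusion category, and let $\mathcal X$, $\mathcal Y$ be nonzero right and left modules.*

*(a) The category $\mathcal X\boxtimes_{\mathcal B}\mathcal Y$ is nonzero, each of its simple objects is a summand of some $x\boxtimes y$, and*
$$\operatorname{Hom}(x\boxtimes y,\;x'\boxtimes y')\cong\operatorname{Hom}(y,\;[x,x']\,y').$$

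*(b) If $\mathcal X$ is transitive over $\mathcal B$, then $\mathcal X\boxtimes_{\mathcal B}\mathcal Y$ is transitive over $\operatorname{End}_{\mathcal B}(\mathcal Y)$.*

*Proof.* By (T), we may regard objects as module functors $\mathcal X^{\rm op}\to\mathcal Y$.

(a) The functor $[-,x]$ is right adjoint to $b\mapsto b\cdot x$. Hence $\operatorname{Hom}(x\boxtimes y,\Psi)\cong\operatorname{Hom}(y,\Psi(x))$ for every module functor $\Psi$. This gives the formula, and shows that every $\Psi\ne0$ receives a nonzero map from some $x\boxtimes y$. If $x\neq0$ then $[x,x]\ne0$, so $[x,x]\,y\neq0$ for some $y$. Then $x\boxtimes y\neq0$.

(b) Let $\Phi,\Psi$ be simple. The right adjoint $\Phi^R$ is a module functor, since $\mathcal B$ is rigid. The unit $\mathrm{id}\to\Phi^R\Phi$ is nonzero, and $\mathrm{id}$ is simple because $\mathcal X$ is transitive. So $\mathrm{id}\le\Phi^R\Phi$, and therefore
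$$\Psi\le(\Psi\Phi^R)\,\Phi,\qquad\text{with }\ \Psi\Phi^R\in\operatorname{End}_{\mathcal B}(\mathcal Y).\qquad\blacksquare$$

## 4. Proof of (1)

### Vertices and edges

Consider a stratified surface with anomaly-free coefficients. Let $\Gamma$ be a finite graph in it, without isolated vertices, that contains all walls and has all 0-cells among its vertices. Let $N$ be an open regular neighbourhood of $\Gamma$. Then $N\setminus\Gamma$ is a collar of the boundary of $N$, so $F(N\setminus\Gamma)$ acts on $F(N)$.

**Proposition 2.** *The category $F(N)$ is finite semisimple and transitive over $F(N\setminus\Gamma)$.*

*Proof.* Cover $N$ by a disk $D_v$ for each vertex and a band $R_e$ for each edge. These overlap in one rectangle for each half-edge. Put $\mathcal P_v=F(D_v)$ and $\mathcal M_e=F(R_e)$. Let $\mathcal B_v$ be the value of $F$ on the union of the rectangles at $v$; it acts on $\mathcal P_v$. Set

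$$\mathcal P=\boxtimes_v\mathcal P_v,\qquad \mathcal M=\boxtimes_e\mathcal M_e,\qquad \mathcal B=\boxtimes_v\mathcal B_v=\mathcal M\boxtimes\mathcal M^{\rm rev}.$$

The last equality groups the half-edges by edge instead of by vertex. The multi-fusion category $\mathcal B$ is indecomposable because each $\mathcal M_e$ is, and it acts on $\mathcal M$ by left and right multiplication. By (E),

$$F(N)\simeq\mathcal P\boxtimes_{\mathcal B}\mathcal M ,$$

which is finite semisimple by (T).

*Step 1: each $\mathcal P_v$ is transitive over $\mathcal B_v$.* There are three cases.

- If $v$ lies in a 2-cell, then $\mathcal P_v$ is a fusion category. Any one half-edge gives the regular action, which is transitive.
- If $v$ lies on a wall, then $\mathcal P_v$ is the wall label, which is indecomposable. The two half-edges along the wall act by left and right multiplication, hence transitively.
- If $v$ is a 0-cell, cut the annulus $D_v\setminus v$ into radial strips around the half-edges and the sectors between them. By (E), $F(D_v\setminus v)\simeq\mathcal B_v\boxtimes_{\mathcal D\boxtimes\mathcal D^{\rm rev}}\mathcal D$, where $\mathcal D$ is the product of the labels of the sectors. By Lemma 1(a) this category is nonzero, and each simple object is a summand of some $b\boxtimes d\cong bd\boxtimes\mathbf 1$. By (A0), it follows that $\mathcal P_v\neq0$ and that every matrix unit of $\mathcal P_v$ is a summand of the action of an object of $\mathcal B_v$. This gives transitivity.

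*Step 2: attach the bands.* By Step 1, $\mathcal P$ is transitive over $\mathcal B$. By Lemma 1(b), $F(N)$ is transitive over

$$\operatorname{End}_{\mathcal B}(\mathcal M)=Z(\mathcal M)=\boxtimes_e Z(\mathcal M_e).$$

By (A1) and (M), every simple object of this category is a composite of side insertions into the bands.

The embedding that defines a side insertion is the identity near the ends of its band. It therefore extends by the identity to all of $N$ and respects our cover. By naturality in (E), the side insertion acts on $F(N)$ by denting the boundary of $N$ and placing a labelled disk in the dent. Up to isotopy, this is the action of the object of $F(N\setminus\Gamma)$ given by the same labelled disk in the collar. So $F(N\setminus\Gamma)$ acts transitively. $\blacksquare$

### The annulus

Let $\mathcal C$ be modular. The category $\mathcal T=\int_{S^1\times\mathbb R}\mathcal C$ is monoidal under stacking of annuli. It acts on the value $\mathcal C$ of a disk through the collar of the disk.

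**Lemma 3.** *The action $\rho:\mathcal T\to\operatorname{End}(\mathcal C)$ is an equivalence.*

*Proof.* Apply Proposition 2 to the core circle of the annulus, with one vertex. The two collars act by left and right multiplication, so $\mathcal T$ is finite semisimple and indecomposable. Thus $\rho$ kills no nonzero object, and is faithful.

The same cover gives $\mathcal T\simeq\mathcal C\boxtimes_{\mathcal C\boxtimes\mathcal C^{\rm rev}}\mathcal C$. Let $\iota(a)=\mathbf 1\boxtimes a$ be the object given by a disk labelled $a$, so that $\rho\iota(a)\cong a\otimes-$. By Lemma 1(a), every object of $\mathcal T$ is a summand of some $\iota(a)$. The definition of the internal Hom gives $[\mathbf 1,\mathbf 1]\cong\bigoplus_i i\boxtimes i^*$. Hence, by Lemma 1(a), duality and the braiding,

$$\dim\operatorname{Hom}(\iota a,\iota b)=\sum_i\dim\operatorname{Hom}(a,\,i\otimes b\otimes i^*)=\sum_i\dim\operatorname{Hom}(a\otimes i,\,b\otimes i)=\dim\operatorname{Hom}(\rho\iota a,\rho\iota b).$$

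So the faithful functor $\rho$ is fully faithful on the objects $\iota(a)$, and hence on their summands. Its essential image is therefore closed under summands. It contains every matrix unit, since $E_{ij}\le(i\otimes j^*)\otimes-$. $\blacksquare$

### Faces

Triangulate $\Sigma$ so that the 0-cells are vertices and the walls lie in the 1-skeleton $\Gamma$. Each open triangle $f$ lies in a 2-cell, with label $\mathcal C_f$ say. Put $\mathcal Q=\boxtimes_f\mathcal C_f$.

The collar $N\setminus\Gamma$ consists of one annulus in each triangle. By Lemma 3, $F(N\setminus\Gamma)\simeq\operatorname{End}(\mathcal Q)$. By (E) and $(*)$, there is an $m$ such that

$$F(N)\simeq(\mathcal Q^\vee)^{\oplus m}\ \text{ as modules},\qquad F(\Sigma)\simeq F(N)\boxtimes_{\operatorname{End}(\mathcal Q)}\mathcal Q\simeq\mathrm{Vec}^{\oplus m}.$$

By Proposition 2, $F(N)$ is transitive. So $m=1$, which proves (1). $\blacksquare$

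## 5. Proof of (2)

Let $\Sigma_g$ be the unstratified closed connected surface of genus $g$, labelled by $\mathcal C$. An embedded disk induces a functor

$$V_g:\mathcal C\to F(\Sigma_g)\simeq\mathrm{Vec}.$$

Any two oriented embeddings of $n$ disks in $\Sigma_g$ are isotopic. So $V_g$ is well defined up to isomorphism, and $n$ disks labelled $x_1,\dots,x_n$ give the object $V_g(x_1\otimes\cdots\otimes x_n)$. Excision around the 0-cells identifies this object with $u_\Sigma$. It remains to show that

$$V_g(x)\cong\operatorname{Hom}(\mathbf 1,x\otimes L^{\otimes g}).$$

**The sphere.** The two polar caps give the left $\mathcal T$-module $\mathcal C$ and a right $\mathcal T$-module $\mathcal C'$, whose underlying category is also $\mathcal C$. By Lemma 3, $(*)$ and a count of simple objects, $\mathcal C'\simeq\mathcal C^\vee$. Under this equivalence the gluing pairing

$$\langle y,x\rangle=V_0(y\otimes x),\qquad y\in\mathcal C',\ x\in\mathcal C,$$

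is evaluation. Since $\mathbf 1\in\mathcal C'$ is simple, $V_0\cong\operatorname{Hom}(k,-)$ for some simple object $k$. We show that $k\cong\mathbf 1$.

A full rotation of a disk induces the twist $\theta$ of $\mathcal C$. A full rotation of the sphere about its polar axis induces an automorphism of the identity functor of $F(S^2)\simeq\mathrm{Vec}$, that is, a scalar $\varepsilon$. This rotation turns the two oriented caps in opposite senses. So, for a suitable direction of rotation and simple $x,y$,

$$\theta_x\theta_y^{-1}=\varepsilon\qquad\text{whenever }\langle y,x\rangle\neq0,\text{ that is, whenever }k\le y\otimes x.$$

Taking $(y,x)=(\mathbf 1,k)$ gives $\varepsilon=\theta_k$. Now let $a$ and $x\le a\otimes k$ be simple. Then $k\le a^*\otimes x$, so $\theta_x=\theta_{a^*}\theta_k=\theta_a\theta_k$. Hence $\theta_{a\otimes k}=\theta_a\otimes\theta_k$, which says that the double braiding of $a$ and $k$ is trivial. This holds for every simple $a$, so non-degeneracy gives $k\cong\mathbf 1$. Thus $V_0\cong\operatorname{Hom}(\mathbf 1,-)$.

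**Handles.** By Lemma 3 and the sphere case, we have equivalences of $\mathcal T$-bimodules

$$\mathcal C\boxtimes\mathcal C'\simeq\mathcal C\boxtimes\mathcal C^\vee\simeq\operatorname{End}(\mathcal C)\simeq\mathcal T .$$

They send $x\boxtimes y$ to the endofunctor $\operatorname{Hom}(\mathbf 1,y\otimes-)\otimes x$. In particular they send $i\boxtimes i^*$ to $E_{ii}$, and $\bigoplus_i i\boxtimes i^*$ to the unit of $\mathcal T$, which is the distinguished object of the annulus.

For $g\geq1$, replacing a non-separating annulus of $\Sigma_g$ by two caps gives $\Sigma_{g-1}$. By (E), the bimodule equivalence above induces $F(\Sigma_{g-1})\simeq F(\Sigma_g)$. Place a disk labelled $x$ away from the annulus and compare the corresponding objects:

$$V_g(x)\cong\bigoplus_iV_{g-1}(x\otimes i\otimes i^*)\cong V_{g-1}(x\otimes L).$$

Iterating gives $V_g(x)\cong V_0(x\otimes L^{\otimes g})\cong\operatorname{Hom}(\mathbf 1,x\otimes L^{\otimes g})$. This proves (2). $\blacksquare$

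## References

- **[AKZ]** Y. Ai, L. Kong, H. Zheng, *Topological orders and factorization homology*, Adv. Theor. Math. Phys. 21 (2017), 1845–1894; arXiv:1607.08422.
- **[AFT]** D. Ayala, J. Francis, H. L. Tanaka, *Factorization homology of stratified spaces*, Selecta Math. 23 (2017), 293–362.
- **[BBJ]** D. Ben-Zvi, A. Brochier, D. Jordan, *Integrating quantum groups over surfaces*, J. Topol. 11 (2018); arXiv:1501.04652.
- **[BJSS]** A. Brochier, D. Jordan, P. Safronov, N. Snyder, *Invertible braided tensor categories*, Algebr. Geom. Topol. 21 (2021); arXiv:2003.13812.
- **[BV]** P. Bustillo Vazquez, *Fully-dualizable and invertible $\mathcal E_n$-algebras*, arXiv:2603.05688.
- **[EGNO]** P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.
- **[ENO1]** P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.
- **[ENO2]** P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010), 209–273.
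- **[KT]** A. Kirillov, Jr., Y. H. Tham, *Factorization homology and 4D TQFT*, Quantum Topol. 13 (2022), 1–54.
- **[KZ]** L. Kong, H. Zheng, *The center functor is fully faithful*, Adv. Math. 339 (2018); arXiv:1507.00503.
- **[M]** M. Müger, *From subfactors to categories and topology II*, J. Pure Appl. Algebra 180 (2003), 159–219.
- **[Tu]** V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
- **[W]** X.-X. Wei, *Integrate on a closed stratified surface*, arXiv:2402.19342.
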